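# Exact correction to the QCD evolution kernel induced by a change of the factorization scale, and its converse

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rescaling the factorization scale by a power of $z$ in the parton ladder is known to generate the NLO term of Curci, Furmanski and Petronzio. We prove an exact version of this statement for the Markovian Monte Carlo, with running coupling, flavour mixing and general $z$-dependent rescalings. The induced kernel is an explicit convergent series. Above a sharp threshold in $x$, the Monte Carlo distribution equals the DGLAP solution for this kernel, convoluted with a coefficient function $1+O(\alpha_s^2)$. We also prove a converse. To all orders, the complete non-singlet or singlet kernel is induced from the LO kernel by a unique rescaling, and the coupling of the LO ladder is forced to be the cusp (CMW) coupling.

## 1. Introduction

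Collinear factorization leaves open which kinematic variable is bounded by the factorization scale $Q$. Virtuality, transverse momentum and angle are all in use. Passing between them involves rescalings $Q^2\to z^\sigma Q^2$, where $z$ is the lightcone fraction kept by the emitter. The effect on the evolution kernel is known at three levels.

(i) At NLO the kernel acquires the $\Delta$-function of Curci, Furmanski and Petronzio (CFP) [1]. Fabiańska and Jadach [2] checked this numerically in a non-singlet Markovian Monte Carlo (MC) with constant coupling. Later work treats the dependence of NLO kernels on the evolution variable [3] and on jet cut-offs [4, 5].

(ii) To all orders, the rescaling can be written as an evolution equation that is non-local in $Q$. This was done by Dokshitzer, Marchesini and Salam (DMS) [6], and for small-radius jets in ref. [7]. With running coupling, DMS extract the local kernel by formal iteration, order by order.

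(iii) Without flavour mixing and at constant coupling, the iteration sums to the reciprocity relation, which is solved by a formal Lagrange series [8]. In the singlet sector, reciprocity has been formulated for the eigenvalues [9].

Our first aim is an exact identity for the MC distribution, with an explicit kernel that includes running coupling and the full flavour matrix (Theorems 1 and 2).

Our second aim is to determine which corrections can be produced in this way. In the works above, the rescaling accounts for only part of the higher-order kernel. We show that a suitable $z$- and flavour-dependent rescaling accounts for all of it (Theorems 3 and 4). This differs from absorbing corrections into the argument of $\alpha_s$ [10], since it also works at constant coupling.

## 2. DGLAP evolution with a change of scale in the Markovian Monte Carlo form

Put $t=\ln Q^2$, $y=\ln(1/x)$, $\eta=\ln(1/z)$ and $a=\alpha_s/2\pi$. Kernels and evolution operators are matrix-valued measures on $y\ge0$. The product $\otimes$ is convolution combined with matrix multiplication, and its unit is $1=\delta_0$. We use the Mellin transform and the submultiplicative seminorms

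$$
\hat X(\omega)=\int e^{-\omega y}X(dy),\qquad \|X\|_Y=\max_i\sum_j|X_{ji}|([0,Y]).
$$

Let $p_{ji}(t,\eta)$ be the rate of the transition $i\to j$, with the coupling included. In terms of the usual splitting functions, it is $zP(z)$ for the valence quark number and $z^2P_{ji}(z)$ for the singlet momentum. With an infrared regulator $\epsilon>0$ the kernel is

$$
P(t;d\eta)=p(t,\eta)\,\theta(\eta>\epsilon)\,d\eta-v(t)\,\delta_0(d\eta),\qquad
v=\mathrm{diag}\Big(\sum_j\int_\epsilon^\infty p_{ji}\,d\eta\Big). \tag{2.1}
$$

A change of scale is described by a real *shift* $h_{ji}(t,\eta)$ of the evolution time. We take $p$ and $h$ to be measurable and assume the following for all real $t$.

**(A)** $|p_{ji}(t,\eta)|\le\bar p_{ji}(\eta)$. The $\bar p_{ji}$ are integrable on $(0,\infty)$, except that $\bar p_{ii}$ may be $O(1/\eta)$ as $\eta\to0$.

**(B)** $|h|\le\bar\sigma\eta$ and $h\le\sigma_+\eta$, with constants $\bar\sigma\ge\sigma_+\ge0$.

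Assumption (A) allows kernels of any fixed order, and any running of the coupling that is frozen in the infrared. We write $m=2\sum_{ij}\int_\epsilon^\infty\bar p_{ji}\,d\eta$.

The algorithm starts with the clock at $t$ and with $y=0$.

- Generate the next emission $(t_1,\eta,j)$ from the rates $p$ and the Sudakov factor $\exp(-\int_t^{t_1}v)$. Stop if $t_1>T$.
- Otherwise accept the emission, add $\eta$ to $y$, and set the clock to $t_1+h_{ji}(t_1,\eta)$.
- Stop if the clock has passed $T$. Otherwise repeat.

At constant coupling, advancing the clock is the same as lowering $T$, so $h=\eta$ gives the algorithm of ref. [2]. With running coupling, we evaluate $\alpha_s$ at the shifted clock.

Let $F(T,t)$ be the distribution of the final $y$ and flavour. Events that never stop have $y\to\infty$ and do not contribute. We abbreviate

$$
\int X(t+h)\otimes dP(t)\equiv\sum_{ij}\int X\big(t+h_{ji}(t,\eta)\big)\otimes\delta_\eta\,\mathsf e_{ji}\,P_{ji}(t;d\eta),
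$$

where the $\mathsf e_{ji}$ are matrix units. By (B), the virtual term carries no shift. Conditioning on the first emission and differentiating the Sudakov factor in $t$ gives

$$
F(T,t)=1+\theta(T-t)\int_t^Tdr\int F(T,r+h)\otimes dP(r). \tag{2.2}
$$

If $p$ is not positive, the events are weighted and eq. (2.2) defines $F$. Differential equations in time are understood in integrated form throughout.

### 2.1 The $\Delta$-function of CFP

Take $P=aP_0$ with constant $a$, and $h=\sigma\eta$. The statement tested in ref. [2] is that $F$ agrees with ordinary DGLAP evolution for the kernel

$$
aP_0+\sigma a^2\Delta,\qquad \Delta=P_0\otimes(\ln z\;P_0). \tag{2.3}
$$

Colour factors are included in $\Delta$ here. Ref. [2] found a slight discrepancy at small $x$. It attributed this to the boundary of the time interval, and also noted the omitted higher orders. We now compute both effects exactly.

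## 3. The all-order $\Delta$-function in the framework of Markovian MC

Iterate eq. (2.2) with the $\theta$-function dropped, reading all time integrals as oriented ones. With $h_k=h(t_k,\eta_k)$, and the integral over the $k$-th emission placed before that over $t_{k+1}$, this gives

$$
E(T,t)=1+\sum_{n\ge1}\int_t^T\!dt_1\int_{t_1+h_1}^T\!dt_2\cdots\!\int_{t_{n-1}+h_{n-1}}^T\!dt_n\;dP(t_n)\otimes\cdots\otimes dP(t_1). \tag{3.1}
$$

We define the *induced kernel* by

$$
K(t)=\int E(t,t+h)\otimes dP(t). \tag{3.2}
$$

Explicitly, with $t_1=t$ and all emissions integrated,

$$
K(t)=P(t)+\sum_{n\ge2}\int_{t+h_1}^t\!dt_2\cdots\!\int_{t_{n-1}+h_{n-1}}^t\!dt_n\;dP(t_n)\otimes\cdots\otimes dP(t_2)\otimes dP(t). \tag{3.3}
$$

**Theorem 1.** *Assume (A) and (B), and let $\epsilon>0$.*

*(a) The series (3.1) and (3.3) converge absolutely on every interval $[0,Y]$, for any size of the coupling. The operator $E$ is the ordinary DGLAP evolution operator of $K$:*

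$$
\partial_TE(T,t)=K(T)\otimes E(T,t),\qquad E(t,t)=1. \tag{3.4}
$$

*(b) There is a coefficient function $C(T)=1+O(P^2)$, independent of $t$, such that*

$$
F(T,t)=C(T)\otimes E(T,t)\qquad\text{for }\ \sigma_+\ln(1/x)\le T-t. \tag{3.5}
$$

*If $h\le0$, then $F=E$ for all $x$ and all $t\le T$. If in addition $p\ge0$, then $K+v\delta_0\ge0$.*

*(c) Suppose that $p\ge0$ and that $|h|\le H$ for $\eta\le Y$. Let $\lambda$ bound both $m$ and $\sup_t\|K(t)\|_Y$, and suppose $\lambda H\le1/4$. Then, for all $t\le T$,*

$$
\|F(T,t)-C(T)\otimes E(T,t)\|_Y\le2q^{\,2+\lfloor(T-t)/H\rfloor},\qquad q=\lambda He^{\lambda H}. \tag{3.6}
$$

Part (c) says that below the threshold in $x$ the mismatch is a power correction.

The idea of the proof comes from Ryabov's special solutions of delay equations, which obey an ordinary differential equation with a coefficient obtainable by iteration [11]. That theory needs small delays, and part (c) is an estimate of the same kind. Parts (a) and (b) need no smallness, because the total shift is bounded at fixed $x$.

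**Lemma 1.** *For any time $s$ and any locally finite measure $B$, the equation*

$$
X(t)=B+\int_t^sdr\int X(r+h)\otimes dP(r),\qquad t\in\mathbb R, \tag{3.7}
$$

*has exactly one locally bounded solution, $X(t)=B\otimes E(s,t)$. Moreover,*

$$
\|E(s,t)\|_Y\le e^{m(|s-t|+\bar\sigma Y)}. \tag{3.8}
$$

*If a locally bounded $X$ satisfies eq. (3.7) only for $t\le T$, then $X(t)=B\otimes E(s,t)$ still holds on $[0,Y]$ whenever $\max(s,t)+\sigma_+Y\le T$.*

*Proof.* Iterate eq. (3.7) $n$ times. Only emissions with $\eta_1+\dots+\eta_n\le Y$ contribute on $[0,Y]$. Fix their flavours and the $\eta_k$, and put

$$
w_k=|t_k-s|+\bar\sigma(\eta_k+\dots+\eta_n).
$$

The time $t_{k+1}$ lies between $t_k+h_k$ and $s$. Hence $|dt_{k+1}|=|dw_{k+1}|$ and

$$
0\le w_n\le\dots\le w_1\le|s-t|+\bar\sigma Y.
$$

The time integrals therefore have volume at most $(|s-t|+\bar\sigma Y)^n/n!$. Each $dP$ is dominated by a time-independent measure of mass $m$. This proves convergence and eq. (3.8).

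The remainder after $n$ iterations obeys the same bound, multiplied by the supremum of $\|X\|_Y$ over a fixed compact interval. It tends to zero, which proves uniqueness.

Finally, induction gives $t_k+h_k\le\max(s,t)+\sigma_+(\eta_1+\dots+\eta_k)$. Under the last hypothesis, the iteration thus uses eq. (3.7) only at times $\le T$. ∎

*Proof of Theorem 1.* (a) Eqs. (3.2) and (3.8) give absolute convergence and $\|K\|_Y\le me^{m\bar\sigma Y}$. The function $E(T,\cdot)$ satisfies eq. (3.7) with $B=E(T,s)$. By Lemma 1,

$$
E(T,t)=E(T,s)\otimes E(s,t)\qquad\text{for all real }T,s,t.
$$

In particular $E(T,r+h)=E(T,r)\otimes E(r,r+h)$. The equation for $E$ thus becomes local:

$$
-\partial_tE(T,t)=E(T,t)\otimes K(t).
$$

Since $E(T,t)$ is the inverse of $E(t,T)$, eq. (3.4) follows.

(b) For $s,t\le T$, the function $F(T,\cdot)$ satisfies eq. (3.7) with $B=F(T,s)$. So for $s,t\le T-\sigma_+Y$ we have $F(T,t)=F(T,s)\otimes E(s,t)$ on $[0,Y]$. Consequently

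$$
C(T)=F(T,s)\otimes E(s,T),\qquad s\le T-\sigma_+Y, \tag{3.9}
$$

is independent of $s$ on $[0,Y]$. This defines $C$ and proves eq. (3.5). The first-order terms of $F$ and $E$ coincide, so $C=1+O(P^2)$.

If $h\le0$, take $\sigma_+=0$ and $s=T$, which gives $C=1$. Then $E(t,t+h)=F(t,t+h)$ in eq. (3.2), and this is non-negative when $p\ge0$.

(c) Write $F(r)=F(T,r)$ and $W=\partial_rF+F\otimes K$. Then $W=K$ for $r>T$, and $W$ is bounded because $\|F\|_Y\le1$. Integrating $\partial_r[F(r)\otimes E(r,u)]$ gives

$$
F(u)-F(s)\otimes E(s,u)=\int_s^uW(r)\otimes E(r,u)\,dr. \tag{3.10}
$$

For $t<T$, eqs. (2.2) and (3.2) give

$$
W(t)=\int\big[F(t)\otimes E(t,t+h)-F(t+h)\big]\otimes dP(t).
$$

By eq. (3.4), $\|E(r,u)\|_Y\le e^{\lambda|r-u|}$. Eq. (3.10) then yields

$$
\|W(t)\|_Y\le q\sup_{|r-t|\le H}\|W(r)\|_Y.
$$

Since $q<1$, taking the supremum over $t<T$ gives $\|W(t)\|_Y\le\lambda q$. Induction gives $\|W(t)\|_Y\le\lambda q^{n+1}$ for $t<T-nH$.

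Now apply eq. (3.10) with $u=t$ and $s\le\min(t,T-\sigma_+Y)$. Its left side is $F-C\otimes E$. With $n=\lfloor(T-t)/H\rfloor$, its right side has norm at most

$$
\sum_{l\ge0}H\lambda q^{n+l+1}e^{\lambda H(l+1)}\le2q^{n+2},
$$

because $qe^{\lambda H}\le\tfrac14e^{1/2}<\tfrac12$. ∎

### 3.1 Removing the infrared regulator

The constant $m$ grows like $\ln(1/\epsilon)$, so the limit $\epsilon\to0$ needs a separate argument. We invert the Mellin transform along a logarithmic contour, as in Chazarain's theory of distribution semigroups [12].

**Theorem 2.** *Assume (A) and (B). As $\epsilon\to0$, the measures $K,E,F,C$ converge as distributions in $y$. The limits satisfy eq. (3.4), and they satisfy eq. (3.5) for $\sigma_+y<T-t$.*

*Suppose further that $P(s)=a(s)P_0$, with one-loop running $a(s)=a/[1+ba(s-t)]$ for $|s-t|\le\bar\sigma Y$, and that $h$ is independent of $a$. Then the expansion of the limit $K(t)$ in powers of $a$ converges, as a distribution on $y<Y$, whenever*

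$$
|ab|\,\bar\sigma Y<1. \tag{3.11}
$$

*At constant coupling it converges for all $a$ and $Y$.*

*Proof.* Put $\gamma_\epsilon=\hat P$. For $\mathrm{Re}\,\omega\ge0$ we have $|e^{-\omega\eta}-1|\le\min(2,|\omega|\eta)$. By (A), $\gamma_\epsilon$ has a limit as $\epsilon\to0$, uniformly in $t$, and

$$
\|\gamma_\epsilon(t,\omega)\|\le\mu/2,\qquad\mu=2c\ln(2+|\omega|),
$$

with $c$ independent of $t$ and $\epsilon$. Choose $R$ so that $\bar\sigma\sum_{ij}\int_0^\infty\eta e^{-R\eta}\bar p_{ji}\,d\eta\le1/4$. For $R'$ large enough, $\mathrm{Re}\,\omega>R+\bar\sigma\mu$ holds throughout the region

$$
\Omega:\quad\mathrm{Re}\,\omega\ge R'+4c\bar\sigma\ln(1+|\mathrm{Im}\,\omega|).
$$

Write the transform of $E(T,t)$ or $F(T,t)$ as $Z(t)=1+\int_t^TV(r)\,dr$. Its equation reads

$$
V(t)=\chi(t)\Big\{Z(t)\gamma_\epsilon(t)+\int[Z(t+h)-Z(t)]\,e^{-\omega\eta}\,dP(t)\Big\}, \tag{3.12}
$$

with $\chi=1$ for $E$ and $\chi=\theta(T-t)$ for $F$. This equation makes sense also at $\epsilon=0$. In the case of $E$, eq. (3.2) gives $\hat K(T)=V(T)$.

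Take $\omega\in\Omega$ and use the norm $\sup_te^{-\mu|T-t|}\|V(t)\|$. The first term in braces has Lipschitz constant at most $1/2$. The second has Lipschitz constant at most $1/4$, because

$$
|h|\,e^{\mu|h|}\,|e^{-\omega\eta}|\le\bar\sigma\eta e^{-R\eta}.
$$

Hence eq. (3.12) has a unique solution of finite norm. It is holomorphic in $\omega$ and satisfies

$$
\|V(t)\|\le2\mu\,(2+|\omega|)^{2c|T-t|}\qquad\text{for all }\epsilon\ge0. \tag{3.13}
$$

At fixed $\omega$, the affine map (3.12) converges in norm as $\epsilon\to0$, and so does its fixed point.

For $\epsilon>0$, the bound (3.8) holds for $E$, and by the same proof for $F$. For large $\mathrm{Re}\,\omega$ their transforms therefore exist, give $V$ of finite norm, and coincide with the solution just constructed. Let $X$ be $E$, $F$ or $K$, and let $\phi$ be a test function supported in $[-Y,Y]$. Mellin inversion and Cauchy's theorem give

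$$
\int\phi\,dX=\frac1{2\pi i}\int_{\partial\Omega}\hat X(\omega)\,\tilde\phi(\omega)\,d\omega,\qquad\tilde\phi(\omega)=\int e^{\omega y}\phi(y)\,dy.
$$

The contour may be moved because $\tilde\phi=O(|\omega|^{-n}e^{Y\mathrm{Re}\,\omega})$ for every $n$. In particular, $\tilde\phi$ decays faster than any power on $\partial\Omega$.

Eq. (3.13) and dominated convergence now give the limits of $E$, $F$ and $K$. The same argument applies to their products and time integrals. So eqs. (3.4), (3.5) and (3.9) pass to the limit.

For the last statement, note that $K(t)$ on $[0,Y]$ involves only times $|s-t|\le\bar\sigma Y$. Freeze $a(s)$ outside this interval. Then (A) holds uniformly for complex $a$ in compact subsets of the disc (3.11). The pairings $\int\phi\,dK$ are holomorphic in $a$ and locally bounded, uniformly in $\epsilon$. By Vitali's theorem their limit is holomorphic in the disc. ∎

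### 3.2 Explicit results

Take $h=\sigma\eta$, $P=a(t)P_0$ and $\dot a=-ba^2$. Write $\Gamma=\hat K$ and $\gamma_0=\hat P_0$, with primes denoting $\partial_\omega$. The terms $n=2,3$ of eq. (3.3) give

$$
\Gamma=a\gamma_0+\sigma a^2\gamma_0\gamma_0'+\sigma^2a^3\Big[\gamma_0\gamma_0'^{\,2}+\tfrac12\gamma_0(\gamma_0+b)\gamma_0''\Big]+O(a^4),
$$

with the matrices in the order shown. The second term is the $\Delta$-function of eq. (2.3). For one flavour and $b=0$, eq. (3.2) reduces to the known relation $\Gamma(\omega)=a\gamma_0(\omega+\sigma\Gamma)$ [6, 8].

The threshold in eq. (3.5) cannot be improved in general. For $b=0$, $\sigma>0$ and $u=T-t$, the second-order time integral equals $\frac12(u-\sigma\eta_1)_+^2$ in $F$ and $\frac12u^2-u\sigma\eta_1$ in $E$. Here $(\cdot)_+$ denotes the positive part. Therefore

$$
C=1+\tfrac12\sigma^2a^2\,P_0\otimes(\eta^2P_0)+O(a^3),
$$

$$
F-C\otimes E=-\tfrac12a^2\,P_0\otimes\big[(\sigma\eta-u)_+^2P_0\big]+O(a^3).
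$$

Let $u/\sigma\ge\epsilon$. On the interval $u/\sigma<y<u/\sigma+\epsilon$, only the virtual part of the left factor contributes. The second-order mismatch there is $\frac12a^2(\sigma y-u)^2v_0p_0(y)\ne0$.

For the parameters of ref. [2], $\sigma=1$ and $u=9.21$, the threshold is $x\approx10^{-4}$. Above it, the boundary effect noticed there is given exactly by $C$.

## 4. Higher-order kernels as a change of scale

We now prescribe the induced kernel,

$$
K=\sum_{k\ge0}a^{k+1}P_k,\qquad\dot a=\beta(a)=O(a^2),
$$

with each $P_k$ of the form (2.1). We look for a LO ladder $P=P_0A$ and a shift $h=\sum_{k\ge0}a^kh_k(\eta)$ that induce it. The diagonal matrix $A=a+O(a^2)$ is the effective coupling of the emitter. Products such as $h^np_0$ are taken entry by entry.

Expand $E(t,t+h)$ in eq. (3.2) in powers of $h$, using $\partial_sE(t,s)=-E(t,s)\otimes K(s)$. With $\gamma_k=\hat P_k$, the perturbative form of eq. (3.2) is

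$$
\Gamma A^{-1}=\gamma_0+\sum_{n\ge1}\frac{1}{n!}M_n\,\widehat{h^np_0},\qquad
M_1=-\Gamma,\quad M_{n+1}=-\Gamma M_n+\beta\,\partial_aM_n. \tag{4.1}
$$

Since $M_n=O(a^n)$, each order contains finitely many terms, and $(A,h)$ determines $\Gamma$ uniquely. Each order has a limit as $\epsilon\to0$ if the products $h_{k_1}\cdots h_{k_n}p_0$ are integrable at $\eta=0$. We first work in this limit.

For an integer $n$, let $\mathcal G_n$ be the class of functions that are real for $\eta>0$, holomorphic in some sector $|\arg\eta|<\delta$, and bounded there by

$$
\text{const}\cdot e^{\rho|\eta|}\ln^n(2+1/|\eta|)
$$

for some $\rho$. Put $\mathcal G=\bigcup_n\mathcal G_n$. We assume:

**(C)** $p_k=c_k/\eta+g_k$, where $c_k$ is a constant diagonal matrix and the entries of $g_k$ lie in $\mathcal G$. The functions $\eta p_{0,ii}$ and $p_{0,ji}$ ($j\ne i$) are positive, and they and their reciprocals lie in $\mathcal G_0$.

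The second condition holds for the LO non-singlet kernel and the $2\times2$ singlet kernel. Their entries are rational in $z$ and positive on $(0,1)$, and at $z=1$ they have a simple pole on the diagonal and a non-zero value off it.

The first condition is the standard form of $\overline{\rm MS}$ kernels, in which the $c_k$ are the coefficients of the cusp anomalous dimension [13]. Through NNLO it can be read off from the expressions in harmonic polylogarithms [14]. At higher orders it is our hypothesis on the prescribed kernel.

We call a shift *admissible* if its diagonal entries lie in $\mathcal G_{-2}$ and its other entries lie in $\mathcal G$. Thus a soft gluon moves the clock by $O(1/\ln^2(1-z))$, and the integrability condition above holds.

**Theorem 3.** *Assume (C). There is exactly one pair of formal series $(A,h)$, with all $h_k$ admissible, for which the LO ladder induces $K$ to all orders. The effective coupling is*

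$$
A=c_0^{-1}\sum_{k\ge0}a^{k+1}c_k, \tag{4.2}
$$

*and the leading shift is given by*

$$
\widehat{h_0p_0}=c_0^{-1}c_1-\gamma_0^{-1}\gamma_1. \tag{4.3}
$$

*Proof.* Functions of $\omega$ below are real on the real axis and holomorphic in some sector $|\arg(\omega-\rho)|<\pi/2+\delta$. We may increase $\rho$ and decrease $\delta$ finitely many times at each order. Put $\ell=\ln\omega$. Call a function *small* if it is $O(\ell^n/\omega)$ for some $n$.

*Step 1: the transform maps $\mathcal G_n$ bijectively onto the functions that are $O(\ell^n/\omega)$.* This is a standard lemma of Watson type, and we recall the argument.

Given $g\in\mathcal G_n$, rotate the integration ray so that the exponential factors are bounded by $e^{-c|\omega\eta|}$ with $c>0$. Then substitute $s=|\omega\eta|$.

Conversely, bend the inversion contour into two rays that leave $\rho+1/|\eta|$ at angles $\pm(\pi/2+\delta/2)$. Let $s/|\eta|$ be the arc length along them. For $|\arg\eta|<\delta/4$ we have $|e^{\omega\eta}|\le e^{\rho|\eta|+1-cs}$ and $|d\omega/\omega|\le\text{const}\cdot ds$.

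In both directions the required bound follows from

$$
\ln^n(2+rs)\le\text{const}\cdot\ln^n(2+r)\,\ln^{|n|}(2+s+1/s),\qquad r,s>0.
$$

*Step 2: the kernels.* Let $\mathcal S_n$ be the class of matrices whose off-diagonal entries are small and whose diagonal entries $f$ obey

$$
f=O(\ell^n),\qquad\omega f'=O(\ell^{n-1}).
$$

By Cauchy's estimate, a small function obeys these two bounds for every $n$. Hence $\mathcal S_n\mathcal S_{n'}\subset\mathcal S_{n+n'}$.

We have $\int_0^\infty e^{-\eta}(e^{-\omega\eta}-1)\,d\eta/\eta=-\ln(1+\omega)$. Together with (C) and Step 1, this gives

$$
\gamma_k=-c_k\ell+d_k+\text{small},
$$

with $d_k$ constant and diagonal. For $\rho$ large, $\gamma_0$ is invertible and $\gamma_0^{-1}=(d_0-c_0\ell)^{-1}+\text{small}$. Therefore

$$
\gamma_k\in\mathcal S_1,\qquad\gamma_0^{-1}\in\mathcal S_{-1},\qquad\gamma_0^{-1}\gamma_k-c_0^{-1}c_k\in\mathcal S_{-1}. \tag{4.4}
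$$

Every coefficient of $M_n$ is a sum of products of at most $n$ factors $\gamma_k$, so it lies in $\mathcal S_n$.

*Step 3: the shifts.* Let $g$ be a product of $n\ge1$ admissible shifts. We claim that

$$
\widehat{gp_0}\in\mathcal S_{1-2n}. \tag{4.5}
$$

The off-diagonal entries are small by Step 1. For a diagonal entry $f$, the function $-f'$ is the transform of $\eta g_{ii}p_{0,ii}\in\mathcal G_{-2n}$, so $\omega f'=O(\ell^{-2n})$. Also $f\to0$ as $\mathrm{Re}\,\omega\to\infty$. Integrating $f'$ along a horizontal ray gives $f=O(\ell^{1-2n})$, as claimed.

For $n=1$, the map $g\mapsto\widehat{gp_0}$ is a bijection from admissible shifts onto $\mathcal S_{-1}$. Off the diagonal this follows from Step 1 and division by $p_{0,ji}$. For a diagonal entry $f$ of an element of $\mathcal S_{-1}$, Step 1 gives $u\in\mathcal G_{-2}$ with $\hat u=-f'$. The function $u/\eta$ is integrable at zero. Its transform has derivative $f'$ and vanishes at infinity, so it equals $f$. Hence $g_{ii}=u/(\eta p_{0,ii})\in\mathcal G_{-2}$ is the unique preimage.

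*Step 4: the recursion.* Rewrite eq. (4.1) as

$$
\gamma_0^{-1}\Gamma A^{-1}-1=\sum_{n\ge1}\frac1{n!}\,\gamma_0^{-1}M_n\,\widehat{h^np_0}. \tag{4.6}
$$

By Steps 2 and 3, the coefficients of the $n$-th term on the right lie in

$$
\mathcal S_{-1}\,\mathcal S_n\,\mathcal S_{1-2n}\subset\mathcal S_{-n}\subset\mathcal S_{-1}.
$$

They vanish as $\omega\to\infty$. By eq. (4.4), the left side vanishes in this limit if and only if $A$ is given by eq. (4.2). With that choice, the left side is $O(a)$ and its coefficients lie in $\mathcal S_{-1}$.

At order $a^{k+1}$, the right side equals $-\widehat{h_kp_0}$ plus terms that contain only $h_0,\dots,h_{k-1}$. If these are admissible, eq. (4.6) prescribes $\widehat{h_kp_0}$ as an element of $\mathcal S_{-1}$. Step 3 then gives a unique admissible $h_k$, which completes the induction. The case $k=0$ is eq. (4.3). ∎

In QCD,

$$
c_0^{-1}c_1=\kappa=C_A\Big(\frac{67}{18}-\frac{\pi^2}{6}\Big)-\frac59n_f .
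$$

So eq. (4.2) is the coupling of Catani, Marchesini and Webber (CMW) [15], continued to all orders. DMS motivated this coupling by the classical nature of soft radiation [6]. Here it is the condition for eq. (4.6) to be solvable.

Since $-\gamma_0^{-1}=\int_0^\infty e^{s\gamma_0}ds$ for large real $\omega$, eq. (4.3) reads in $z$-space

$$
h_0\,p_0=\Big(\int_0^\infty ds\;e^{sP_0}\Big)\otimes(P_1-\kappa P_0),
$$

where $e^{sP_0}$ is the LO evolution operator. This shift generates the entire NLO kernel, including the off-diagonal singlet entries.

The CFP relation is a special case. The time-like and space-like non-singlet $\gamma_1$ differ by $2\gamma_0\gamma_0'$ [1, 6], so by eq. (4.3) their shifts differ by exactly $2\ln(1/z)$.

### 4.1 Exact result for the regulated Monte Carlo

A MC program works at fixed $\epsilon$ and above some minimal $x$. In that setting the converse holds without any expansion.

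**Theorem 4.** *Fix $0<\epsilon<Y$, an order $r$ and a constant $b$. Let $K=\sum_{k\le r}a^{k+1}P_k$ be regulated as in eq. (2.1) and satisfy (C). There are $a_*,H>0$ with the following property. If $0<a(t)\le a_*$ and $|\dot a|\le ba^2$, then there is a shift with $|h|\le H$ for which the LO ladder*

$$
P=P_0A,\qquad A=v_0^{-1}\sum_{k\le r}a^{k+1}v_k>0,
$$

*has induced kernel exactly $K$ on $[0,Y]$. Its unit-weight events satisfy eqs. (3.5) and (3.6), where $E$ is the exact N$^r$LO DGLAP operator and $q=O(\sup_ta)$.*

*Proof.* We work in the Banach algebra of measures $B\delta_0+f(y)dy$ on $[0,Y]$, with $f$ bounded and supported in $[\epsilon,Y]$. The norm is $\|B\|+Y\sup\|f\|$. The kernel $P_0$ is invertible there, because $v_0$ is invertible and the terms $f$ form a nilpotent ideal.

Let $\mathcal E$ be the DGLAP operator of $K$. With $a=a(t)$, write

$$
\mathcal E(t,t+u)=1-auP_0+a^2R(t,u).
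$$

Then $R(t,0)=0$ and

$$
a^2\partial_uR=aP_0-\mathcal E(t,t+u)\otimes K(t+u).
$$

For fixed $H$ and small $a_*$ we have $a(t+u)=a+O(a^2)$ on $|u|\le H$. Hence $\partial_uR$ is bounded there, uniformly in $t$ and $a_*$.

By the choice of $A$, the measure $g=(KA^{-1}-P_0)/a$ has no $\delta_0$ term, and it stays bounded as $a\to0$. The condition $K(t)=\int\mathcal E(t,t+h)\otimes dP(t)$ is equivalent to

$$
hp_0=P_0^{-1}\otimes\Big[-g+a\int R(t,h)\otimes dP_0\Big]. \tag{4.7}
$$

The entries of $p_0$ are bounded above and away from zero on $[\epsilon,Y]$. Dividing by them turns eq. (4.7) into a fixed-point equation for $h(t,\cdot)$ in the supremum norm.

Choose $H$ larger than twice the bound on the term containing $g$. The other term vanishes at $h=0$ and has Lipschitz constant $O(a)$ on the ball $|h|\le H$. For small $a_*$ the map is therefore a contraction of this ball. Its fixed point is measurable in $t$, being the limit of the iterates. Extend it by zero outside $[\epsilon,Y]$, so that (B) holds with $\bar\sigma=\sigma_+=H/\epsilon$.

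With this shift, on $[0,Y]$,

$$
-\partial_t\mathcal E(T,t)=\mathcal E(T,t)\otimes K(t)=\int\mathcal E(T,t+h)\otimes dP(t).
$$

Lemma 1 gives $\mathcal E=E$, so $K$ is the induced kernel. Finally, $m$ and $\|K\|_Y$ are $O(\sup_ta)$, so Theorem 1(c) applies for small $a_*$. ∎

## 5. Summary

A $z$-dependent change of the factorization scale in the Markovian ladder is equivalent to the kernel (3.3) together with the coefficient function (3.9). The equivalence is exact above a sharp threshold in $x$, and at all $x$ if the clock is only moved backwards. It includes running coupling and flavour mixing, and it survives the removal of the infrared regulator. The $\Delta$-function of CFP is the first correction in this kernel.

Conversely, every non-singlet or singlet kernel of the standard form (C) is induced from the LO kernel with the cusp coupling by one admissible shift. Higher-order evolution can thus be generated with LO splitting probabilities and unit weights, by resetting the clock after each emission.

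The converse has three limitations. At $\epsilon=0$ it holds order by order, and we do not claim that the series for $h$ converges. In the exact version, the bound $a_*$ depends on $\epsilon$ and on the minimal $x$. Finally, it concerns the inclusive distribution in $x$ and flavour in one evolution sector at a time, and not the exclusive distributions of the emitted partons.

## References

[1] G. Curci, W. Furmanski, R. Petronzio, Nucl. Phys. B175 (1980) 27.

[2] M. Fabiańska, S. Jadach, arXiv:1405.7027.

[3] S. Jadach, A. Kusina, W. Płaczek, M. Skrzypek, arXiv:1606.01238.

[4] M. van Beekveld et al., arXiv:2402.05170.

[5] M. Dasgupta, A. Fraley, arXiv:2612.37798.

[6] Yu. L. Dokshitzer, G. Marchesini, G. P. Salam, Phys. Lett. B634 (2006) 504, hep-ph/0511302.

[7] K. Lee, I. Moult, X. Zhang, arXiv:2409.19045 and arXiv:2410.01902.

[8] B. Basso, G. P. Korchemsky, Nucl. Phys. B775 (2007) 1; Yu. L. Dokshitzer, G. Marchesini, Phys. Lett. B646 (2007) 189.

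[9] H. Chen, T.-Z. Yang, H. X. Zhu, Y. J. Zhu, arXiv:2006.10534.

[10] G. Grunberg, Phys. Lett. B95 (1980) 70; S. J. Brodsky, G. P. Lepage, P. B. Mackenzie, Phys. Rev. D28 (1983) 228.

[11] R. D. Driver, *Linear differential systems with small delays*, J. Differential Equations 21 (1976); O. Arino, M. Pituk, J. Differential Equations 170 (2001) 381; I. Győri, M. Pituk, *Asymptotically ordinary delay differential equations*, Funct. Differ. Equ. 12 (2005).

[12] J. Chazarain, J. Funct. Anal. 7 (1971) 386.

[13] G. P. Korchemsky, Mod. Phys. Lett. A4 (1989) 1257.

[14] S. Moch, J. A. M. Vermaseren, A. Vogt, Nucl. Phys. B688 (2004) 101; A. Vogt, S. Moch, J. A. M. Vermaseren, Nucl. Phys. B691 (2004) 129.

[15] S. Catani, B. R. Webber, G. Marchesini, Nucl. Phys. B349 (1991) 635.
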